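\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{question}[equation]{Question}
\newcommand{\ed}{\operatorname{ed}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}

\title[Essential dimension and arbitrarily many primes]
{Essential dimension of connected groups is not bounded by essential $p$-dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Essential dimension; canonical dimension; algebraic tori; nilpotent groups; valuations.
{\em Mathematics Subject Classification (2020):} 20G15; 14L30; 16K20}

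\begin{document}

\begin{abstract}
The essential dimension of an algebraic group is at least as large as each of its essential $p$-dimensions. We prove that no inequality holds in the other direction for connected groups: for all $1\le e\le d$, every number field carries a torus of essential dimension $d$ whose largest essential $p$-dimension is $e$. For $e\ge2$ there are also simply connected semisimple examples. For finite nilpotent groups there is an inequality in the other direction, and we determine the optimal one. We also construct split adjoint groups whose canonical dimension exceeds all their canonical $p$-dimensions by an arbitrarily large factor.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a linear algebraic group over a field $k$. The essential dimension $\ed(G)$ is the least number of independent parameters that suffices to define every $G$-torsor over every extension of $k$. The essential $p$-dimension $\ed_p(G)$ is defined in the same way, except that one may first make a finite extension of degree prime to $p$. Thus
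\begin{equation}\label{eq:trivial}
\max_p\ed_p(G)\le\ed(G).
\end{equation}
The standard lower bounds for $\ed(G)$ are in fact lower bounds for the left-hand side. Problems that require going beyond it are called problems of Type 2 in \cite{R10}. The most basic of them is the following.

\begin{question}\label{question}
For which classes of groups is $\ed(G)$ bounded by a function of $\max_p\ed_p(G)$, and what is the best such function?
\end{question}

Equality holds in \eqref{eq:trivial} for finite $p$-groups over fields with a primitive $p$th root of unity \cite{KM}, and for tori split by a Galois $p$-extension \cite{LMMR}. For arbitrary finite groups there is no bound. This was deduced by Reichstein \cite{R18} from the Jordan property of Cremona groups, which rests on the boundedness of Fano varieties. His examples are neither connected nor nilpotent. Our main result answers Question \ref{question} for connected groups.

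\begin{thm}\label{thm:connected}
Let $k$ be a number field and let $1\le e\le d$ be integers. There is a $k$-torus $G$ such that
\[
\max_p\ed_p(G)=e\quad\text{and}\quad\ed(G)=d.
\]
If $e\ge2$, there is also a simply connected semisimple $k$-group with these properties.
\end{thm}

Now let $k$ be algebraically closed of characteristic $0$. For a finite group $G$ with center $Z(G)$, set
\[
z(G)=\rk Z(G),\qquad \delta(G)=\ed(G)-z(G),\qquad
t(G)=\max_A\rk\big(A/Z(G)\big),
\]
where $A$ runs over the abelian subgroups containing $Z(G)$. Suppose that $G$ is nilpotent, with Sylow subgroups $G_p$. L\"otscher \cite{L} conjectured that
\begin{equation}\label{eq:formula}
\ed(G)=z(G)+\sum_p\delta(G_p)
\end{equation}
and showed that the right-hand side is an upper bound. We prove the formula for a class of groups that may have any number of nonabelian Sylow subgroups. This class is large enough to answer Question \ref{question} for nilpotent groups.

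\begin{thm}\label{thm:nilpotent}
Let $k$ be algebraically closed of characteristic $0$.
\begin{enumerate}
\item[(a)] Formula \eqref{eq:formula} holds for every finite nilpotent group $G$ such that $\delta(G_p)=t(G_p)$ for all but at most one prime $p$.
\item[(b)] For $n\ge1$, the largest essential dimension of a finite nilpotent group all of whose essential $p$-dimensions are at most $n$ equals
\[
n+\sum_p(p-1)\,v_p(n!).
\]
This number is asymptotic to $\pi^2n^2/(12\log n)$.
\end{enumerate}
\end{thm}

The same comparison can be made between the canonical dimension $\cd(G)$ of \cite{BR05} and its local versions $\cd_p(G)$. Colliot-Th\'el\`ene, Karpenko and Merkurjev \cite{CKM} used the classification of rational surfaces to prove that $\cd(\PGL_6)=3$, while $\max_p\cd_p(\PGL_6)=2$. We show that the ratio is unbounded, already for split groups.

\begin{thm}\label{thm:canonical}
Let $k$ be algebraically closed of characteristic $0$, and let
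$G=\prod_p\PGL_p^{\lfloor n/(p-1)\rfloor}$. Then $\cd_p(G)\le n$ for all $p$, whereas
\[
\cd(G)\ge\sum_p\Big\lfloor\frac n{p-1}\Big\rfloor=(1+o(1))\,n\log\log n.
\]
\end{thm}

We outline the argument. Suppose that a generic object over $K$ descends to a subfield $K_0$. If the object is ramified at a valuation of $K$, then this valuation is nontrivial on $K_0$, so passing to the residue field of $K_0$ lowers the transcendence degree. This is the valuation-theoretic form of the fixed point method of Reichstein and Youssin \cite{RY}; see \cite{S} for a recent account for finite groups. By itself it does not add contributions from different primes. Indeed, by the Chinese remainder theorem, one parameter can represent prescribed classes modulo $p$th powers for several primes $p$ at once.

We therefore ramify one factor of the object at a time, and prove that the remaining factors descend to the residue field of $K_0$. For Theorem \ref{thm:connected}, the factors are twisted by independent quadratic extensions. The valuation used for one factor leaves the other quadratic extensions inert, and this forces the other factors to be unramified over $K_0$ (Proposition \ref{prop:norm}). For Theorem \ref{thm:nilpotent}, the corresponding fact is that tame inertia is central (Proposition \ref{prop:finite}). For Theorem \ref{thm:canonical}, two successive valuations are needed for each factor (Proposition \ref{prop:symbol}).

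We do not prove \eqref{eq:formula} for all nilpotent groups. Also, the groups in Theorem \ref{thm:connected} are not split, and we do not decide Question \ref{question} for connected groups over an algebraically closed field.

Throughout, all fields have characteristic $0$, and valuations on extensions of $k$ are trivial on $k$. We write $\rk$ for the least number of generators of an abelian group, and $v_p(m)$ for the exponent of $p$ in an integer $m$.

\section{Norm classes and inertia groups}

\subsection{Essential dimension and valuations}

We refer to \cite{M} for general background. Let $\mathcal F$ be a functor from field extensions of $k$ to sets. An element $\alpha\in\mathcal F(K)$ \emph{descends} to an intermediate field $K_0$ if it lies in the image of $\mathcal F(K_0)$. The number $\ed(\alpha)$ is the least value of $\trdeg_kK_0$ for such fields, and $\ed_p(\alpha)$ is the least value of $\ed(\alpha_{K'})$ for finite extensions $K'/K$ of degree prime to $p$. Taking suprema over $K$ and $\alpha$ gives $\ed(\mathcal F)$ and $\ed_p(\mathcal F)$. For a group $G$ one takes $\mathcal F=H^1(-,G)$. Neither number increases on passing to a direct factor of a functor with values in abelian groups.

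If $G$ is a finite group and $V$ is any faithful representation, then $\ed(G)$ is the least transcendence degree of a $G$-stable subfield $k\subset E\subset k(V)$ on which $G$ acts faithfully \cite{BR97}.

Let $v$ be a valuation on $K$ with residue field $\kappa$ and finitely generated value group. Abhyankar's inequality \cite[Theorem 3.4.3]{EP} states that
\begin{equation}\label{eq:abh}
\rk v(K^\times)+\trdeg_k\kappa\le\trdeg_kK.
\end{equation}

\subsection{Norm classes}\label{subsec:norm}

By a \emph{norm algebra} of degree $p$ we mean either a cyclic field extension or a central division algebra $\Lambda$ over $k$ of odd prime degree $p$. Its norm, or reduced norm, is a form $N$ of degree $p$. This form stays anisotropic over finite extensions of degree prime to $p$, and over purely transcendental extensions of them. For a finite product $R$ of field extensions of $k$, set
\[
C_\Lambda(R)=R^\times/N\big((\Lambda\otimes R)^\times\big).
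\]
This group is killed by $p$.

Let $E/k$ be a quadratic field extension with conjugation $\tau$, and let $S=R^1_{E/k}\Gm$ be its norm one torus. It is a rational curve. Since $p$ is odd, there is a functorial decomposition into eigenspaces of $\tau$:
\begin{equation}\label{eq:pm}
C_\Lambda(E\otimes K)=C^+_{\Lambda,E}(K)\oplus C^-_{\Lambda,E}(K).
\end{equation}
The summands are the images of $1+\tau$ and $1-\tau$. Hence $C^+_{\Lambda,E}(K)$ is the image of $K^\times$, and $C^-_{\Lambda,E}(K)$ is the image of $S(K)$. In particular,
\begin{equation}\label{eq:one}
\ed(C_\Lambda),\ \ed(C^+_{\Lambda,E}),\ \ed(C^-_{\Lambda,E})\le1.
\end{equation}

If $\Lambda$ is a field, then $C_\Lambda=H^1(-,R^1_{\Lambda/k}\Gm)$. If $\Lambda$ is a central division algebra, then $C_\Lambda=H^1(-,\SL_1(\Lambda))$, and \eqref{eq:pm} is $H^1(K,R_{E/k}\SL_1(\Lambda_E))$. We also need to realize the minus part by itself.

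\begin{lemma}\label{lem:torus}
Let $\Lambda/k$ be cyclic of odd prime degree $p$, and set $T=(R_{\Lambda\otimes E/k}\Gm)/S$. Then $H^1(-,T)\simeq C^-_{\Lambda,E}$.
\end{lemma}

\begin{proof}
By Hilbert's Theorem 90,
\begin{align*}
H^1(K,T)&=\ker\big(H^2(K,S)\to\Br(\Lambda\otimes E\otimes K)\big),\\
H^2(K,S)&=\ker\big(\operatorname{cor}:\Br(E\otimes K)\to\Br(K)\big).
\end{align*}
Thus $H^1(K,T)$ consists of the classes in $\Br(E\otimes K)$ that are split by $\Lambda$ and have zero corestriction. Forming cyclic algebras identifies the group of classes split by $\Lambda$ with $C_\Lambda(E\otimes K)$, compatibly with $\tau$. Restriction from $K$ to $E\otimes K$ is injective on $p$-torsion, and $\operatorname{res}\circ\operatorname{cor}=1+\tau$. So the corestriction vanishes exactly on the minus part.
\end{proof}

\begin{lemma}\label{lem:reduce}
Let $v$ be a valuation on $K$ with residue field $\kappa$, and assume that $N$ is anisotropic over $\kappa$.
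\begin{enumerate}
\item[(a)] If $x,x'\in K^\times$ have the same class in $C_\Lambda(K)$, then $v(x)-v(x')\in p\,v(K^\times)$.
\item[(b)] Assume that $E\otimes\kappa$ is a field. Then every $y\in S(K)$ has a reduction $\bar y\in S(\kappa)$. If the class of $y$ in $C^-_{\Lambda,E}(K)$ descends to $K_0$, then the class of $\bar y$ in $C^-_{\Lambda,E}(\kappa)$ descends to the residue field of $K_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a $k$-basis of $\Lambda$. A nonzero $u\in\Lambda\otimes K$ can be written as $cu_0$, where $c\in K^\times$ and $u_0$ has integral coordinates and nonzero reduction. Then $N(u)=c^pN(u_0)$, and $N(u_0)$ is a unit. This proves (a). It also shows that if $N(u)$ is a unit, then $u$ is integral, so that the residue of $N(u)$ is $N(\bar u)$.

For (b), write $E=k(\sqrt a)$. The formula $v(y_1+y_2\sqrt a)=\min(v(y_1),v(y_2))$ defines a $\tau$-invariant valuation on $E\otimes K$ with residue field $E\otimes\kappa$. Elements of norm one have value zero, so they can be reduced. The reduction of $S(K_0)$ lies in $S(\kappa_0)$, where $\kappa_0$ is the residue field of $K_0$.

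By assumption there is $y'\in S(K_0)$ such that $y/y'$ is a value of $N$ over $E\otimes K$. The form $N$ is anisotropic over the quadratic extension $E\otimes\kappa$ of $\kappa$. By the first paragraph, $\bar y/\bar y'$ is a value of $N$ over $E\otimes\kappa$.
\end{proof}

\subsection{Inertia groups}

The following facts are standard. We include the proof because the centrality statement is essential below.

\begin{lemma}\label{lem:inertia}
Let $k$ be algebraically closed. Let a finite group $\Delta$ act faithfully on an extension $E/k$, and let $v$ be a $\Delta$-invariant valuation on $E$ with finitely generated value group. Let $I$ be the kernel of the action on the residue field. Then $I$ is central in $\Delta$, and the pairing
\[
\langle g,v(x)\rangle=\overline{g(x)/x}
\]
induces a surjection from $v(E^\times)$ onto the character group of $I$. In particular, $\rk I\le\rk v(E^\times)$.
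\end{lemma}

\begin{proof}
Since $I$ acts trivially on the residue field, the pairing is well defined and is a homomorphism in each variable. Its values are roots of unity, so they lie in $k$. A nontrivial $g\in I$ has an eigenvector $x\in E$ with eigenvalue different from $1$, and then $\langle g,v(x)\rangle\ne1$. Thus the left kernel is trivial. For $h\in\Delta$ we have
\[
\langle hgh^{-1},v(x)\rangle=h\langle g,v(h^{-1}x)\rangle=\langle g,v(x)\rangle.
\]
Hence $I$ is central. Surjectivity follows by duality for finite abelian groups.
\end{proof}

\section{Descent to residue fields}\label{sec:descent}

We begin with the essential dimension of a product of norm class functors.

\begin{prop}\label{prop:norm}
Let $\Lambda_0,\dots,\Lambda_s$ be norm algebras over $k$ of degrees $p_0,\dots,p_s$. Let $E_1,\dots,E_s$ be quadratic extensions of $k$ whose compositum has degree $2^s$. Then for every $e\ge0$,
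\[
\ed\Big(C_{\Lambda_0}^{\,e}\times\prod_{i=1}^sC^-_{\Lambda_i,E_i}\Big)=e+s.
\]
\end{prop}

\begin{proof}
The upper bound follows from \eqref{eq:one}. Set $S_i=R^1_{E_i/k}\Gm$ and $K=k(S_1\times\dots\times S_s)$. Let $y_i\in S_i(K)$ be the generic points, and let $\alpha$ be the tuple of their classes.

We claim that $\ed(\alpha)\ge s$. We argue by induction on $s$, for all base fields at once. The case $s=0$ is trivial. Let $s\ge1$, and suppose that $\alpha$ descends to $K_0$. The torus $S_1$ splits over $E_1$, so
\[
E_1\otimes K=\kappa(y_1),\quad\text{where }\kappa=E_1(S_2\times\dots\times S_s).
\]
Let $w$ be the $y_1$-adic valuation on this field. Its residue field $\kappa$ is purely transcendental over $E_1$. Hence the norm forms of all the $\Lambda_i$ are anisotropic over $\kappa$, and $E_i\otimes\kappa$ is a field for $i\ge2$.

There is an element $y_1'\in S_1(K_0)\subset(E_1\otimes K_0)^\times$ with the same class as $y_1$ in $C_{\Lambda_1}(E_1\otimes K)$. Lemma \ref{lem:reduce}(a) gives $w(y_1')\equiv1\pmod{p_1}$. Thus $w$ is nontrivial on $E_1\otimes K_0$. By \eqref{eq:abh}, the residue field $\kappa_0$ of $E_1\otimes K_0$ satisfies
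\[
\trdeg_{E_1}\kappa_0\le\trdeg_kK_0-1.
\]
For $i\ge2$, the reduction of $y_i$ is the generic point of $S_i$ in $S_i(\kappa)$. By Lemma \ref{lem:reduce}(b), the classes of these points descend to $\kappa_0$. We apply the induction hypothesis over $E_1$ to the algebras $\Lambda_i\otimes E_1$ and the quadratic extensions $E_1E_i$. It gives $\trdeg_{E_1}\kappa_0\ge s-1$, which proves the claim.

Now let $L=K(x_1,\dots,x_e)$, and suppose that the class of $(x_1,\dots,x_e,\alpha)$ descends to $L_0\subset L$. Let $v:L^\times\to\Z^e$ be the lexicographic valuation in the $x_j$, trivial on $K$. By Lemma \ref{lem:reduce}(a), the group $v(L_0^\times)$ surjects onto $(\Z/p_0)^e$, so it has rank $e$. By Lemma \ref{lem:reduce}(b), $\alpha$ descends to the residue field of $L_0$. The claim and \eqref{eq:abh} give $\trdeg_kL_0\ge e+s$.
\end{proof}

In the rest of this section, $k$ is algebraically closed. The first step of the next proof is a valuation-theoretic version of the passage to multihomogeneous covariants in \cite{KLS} and \cite{L}.

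\begin{prop}\label{prop:finite}
Let $V$ and $W$ be faithful representations of finite groups $G$ and $H$. There are a $G$-stable subfield $k\subset F\subset k(V)$ and elements $h_1,\dots,h_{z(G)}\in k(V)^\times$ such that:
\begin{enumerate}
\item[(a)] the kernel of the action of $G$ on $F$ is $Z(G)$;
\item[(b)] $g(h_i)/h_i\in F$ for all $g\in G$, and $Z(G)$ acts on the $h_i$ by characters that generate its character group;
\item[(c)] $\trdeg_kF\le\delta(G\times H)-t(H)$.
\end{enumerate}
\end{prop}

\begin{proof}
Set $K=k(V\oplus W)$ and $Z=Z(G)\times Z(H)$. Choose a stable subfield $E\subset K$ of transcendence degree $\ed(G\times H)$ on which $G\times H$ acts faithfully. Choose an abelian subgroup $Z(H)\subset A\subset H$ with $\rk(A/Z(H))=t(H)$.

Decompose $V$ and $W$ into irreducible summands. This gives a multigrading on $k[V\oplus W]$. The lexicographically least multidegree defines a $(G\times H)$-invariant valuation $v_1$ on $K$. Its residue field is identified with the subfield $K_1\subset K$ of fractions of multidegree zero. By Schur's lemma, $Z$ acts trivially on $K_1$. Let $E_1\subset K_1$ be the residue field of $E$. By Lemma \ref{lem:inertia}, the kernel of the action on $E_1$ is central, so it is exactly $Z$. Moreover,
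\begin{equation}\label{eq:first}
\rk v_1(E^\times)\ge z(G\times H).
\end{equation}

On the $j$th summand of $W$, choose coordinates $s_j,s_{j1},s_{j2},\dots$ that are eigenvectors of $A$, and put $u_{ji}=s_{ji}/s_j$. Then $K_1=K_2(u_{ji})$, where $K_2\subset k(V)$ is the field of fractions of multidegree zero. Let $v_2$ be a lexicographic valuation on $K_1$ in the $u_{ji}$, trivial on $K_2$. It is invariant under $G\times A$. Define $F\subset K_2$ to be the residue field of $E_1$.

The group $(G\times A)/Z$ acts faithfully on $E_1$, and its subgroup $A/Z(H)$ acts trivially on $F$. Lemma \ref{lem:inertia} gives
\begin{equation}\label{eq:second}
\rk v_2(E_1^\times)\ge t(H).
\end{equation}
Now (c) follows from \eqref{eq:first}, \eqref{eq:second} and two applications of \eqref{eq:abh}.

Let $v$ be the composite of $v_1$ and $v_2$. The residue field of $E$ at $v$ is $F$. Apply Lemma \ref{lem:inertia} to $G$ acting on $(E,v)$. The kernel of the action on $F$ contains $Z(G)$ and is central, which proves (a). The lemma also gives $f_1,\dots,f_{z(G)}\in E^\times$ such that the characters $\langle-,v(f_i)\rangle$ generate the character group of $Z(G)$.

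Taking leading terms, first for $v_1$ and then for $v_2$, we can write every $f\in K^\times$ uniquely as
\[
f=\lambda(f)\,m\,(1+\varepsilon).
\]
Here $\lambda(f)\in k(V)^\times$ is a multihomogeneous fraction, $m$ is a Laurent monomial in the $s_j$ and $u_{ji}$, and $v(\varepsilon)>0$. The map $\lambda$ is multiplicative, and on units it is the residue map. It is $G$-equivariant because $G$ fixes the $s_j$ and $u_{ji}$. Put $h_i=\lambda(f_i)$. Then $g(h_i)/h_i$ is the residue of the unit $g(f_i)/f_i\in E$. This proves (b).
\end{proof}

The second inequality below is due to L\"otscher \cite{L}.

\begin{cor}\label{cor:product}
For all finite groups $G$ and $H$,
\[
\delta(G)+t(H)\le\delta(G\times H)\le\delta(G)+\delta(H).
\]
In particular, if $\delta(H)=t(H)$, then $\delta(G\times H)=\delta(G)+\delta(H)$ for every $G$.
\end{cor}

\begin{proof}
In Proposition \ref{prop:finite}, the field $F(h_1,\dots,h_{z(G)})$ is $G$-stable and $G$ acts faithfully on it. Hence $\delta(G)\le\trdeg_kF$, and the first inequality follows from (c).

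For the second, apply the proposition to the pairs $(G,1)$ and $(H,1)$. We get fields $F\subset k(V)$ and $F'\subset k(W)$ of transcendence degrees at most $\delta(G)$ and $\delta(H)$, with elements $h_i$ and $h_j'$. Choose $z(G\times H)$ monomials in these elements whose characters generate the character group of $Z(G)\times Z(H)$. Together with $F$ and $F'$, they generate a stable subfield of $k(V\oplus W)$ on which $G\times H$ acts faithfully.
\end{proof}

Finally, let $\mathcal B$ be a finite family of central simple algebras over a field $F\supset k$, and let $K/F$ split all of them. Write $c(\mathcal B,K)$ for the least transcendence degree over $F$ of an intermediate field that splits all of them. The canonical dimension of $\prod_i\PGL_{n_i}$ is the maximum of $c(\mathcal B,K)$ over all $F$, all families of degrees $n_i$, and all $K$. For the canonical $p$-dimension one may first replace $K$ by a finite extension of degree prime to $p$; see \cite{M}.

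\begin{prop}\label{prop:symbol}
Let $\mathcal B$ and $K/F$ be as above, and let $p$ be a prime. Let $\mathcal B'$ be the family over the rational function field $F(a,b)$ obtained by adding the symbol algebra $(a,b)_p$ to $\mathcal B$. Then $\mathcal B'$ has a splitting field $L$ with $c(\mathcal B',L)\ge c(\mathcal B,K)+1$.
\end{prop}

\begin{proof}
Let $L=K(w,x,y)$, and embed $F(a,b)$ by
\[
a=wx^p,\qquad b=(1-w)y^p.
\]
Since $(w,1-w)_p$ is split, $L$ splits $\mathcal B'$. Let $F(a,b)\subset L_0\subset L$ be another splitting field. Let $v:L^\times\to\Z^2$ be the lexicographic valuation in $x,y$, trivial on $K(w)$. The group $\Gamma_0=v(L_0^\times)$ contains $pv(x)$ and $pv(y)$, so it has rank $2$.

We claim that $v(x)\in\Gamma_0$. Let $\omega^p=w$. Since $L_0$ splits $(a,b)_p$, we can write
\[
b=N\Big(\sum_{j=0}^{p-1}c_j(x\omega)^j\Big),\qquad c_j\in L_0,
\]
where $N$ is the norm of $L(\omega)/L$. This norm form is defined and anisotropic over the residue field $K(w)$. As in the proof of Lemma \ref{lem:reduce}, it follows that $\min_jv(c_jx^j)=v(y)$. If $\xi_j$ is the residue of $c_jx^j/y$, then $1-w=N(\sum_j\xi_j\omega^j)$.

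If only one $\xi_j$ were nonzero, we would have $1-w=\pm\xi_j^pw^j$, which is impossible by the order of vanishing at $w=1$. Thus $v(c_ix^i)=v(c_jx^j)=v(y)$ for some $i\ne j$, and $(j-i)v(x)\in\Gamma_0$. Since $j-i$ is prime to $p$, the claim follows.

Choose $\pi\in L_0$ with $v(\pi)=v(x)$. The residue field $\kappa_0\subset K(w)$ of $L_0$ contains the residue of $a/\pi^p$, which has the form $wg^p$ with $g\in K(w)^\times$. Hence the $w$-adic valuation is nontrivial on $\kappa_0$. Let $\kappa_1\subset K$ be the residue field of $\kappa_0$ at this valuation.

The product of the Severi--Brauer varieties of $\mathcal B$ is proper over $F$ and has an $L_0$-point. So it has a $\kappa_1$-point, and $\trdeg_F\kappa_1\ge c(\mathcal B,K)$. Applying \eqref{eq:abh} twice over $F$, we get $\trdeg_FL_0\ge c(\mathcal B,K)+3$. Since $\trdeg_FF(a,b)=2$, the proposition follows.
\end{proof}

\section{Proofs of Theorems \ref{thm:connected}, \ref{thm:nilpotent} and \ref{thm:canonical}}

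We first record the one local lower bound that is needed.

\begin{lemma}\label{lem:local}
If $\Lambda$ is a norm algebra of degree $p$, then $\ed_p(C_\Lambda^{\,e})=e$.
\end{lemma}

\begin{proof}
The upper bound follows from \eqref{eq:one}. Let $K'$ be a finite extension of $k(x_1,\dots,x_e)$ of degree prime to $p$. The lexicographic valuation has residue characteristic $0$, so the fundamental equality holds for it. Hence it has an extension $v$ to $K'$ whose ramification index and residue degree are prime to $p$. The norm form stays anisotropic over the residue field. The group $\Gamma=v(K'^\times)$ is isomorphic to $\Z^e$, and the $v(x_j)$ form a basis of $\Gamma/p\Gamma$.

If the classes of the $x_j$ descend to $K_0\subset K'$, then $v(K_0^\times)$ surjects onto $\Gamma/p\Gamma$ by Lemma \ref{lem:reduce}(a). Thus $\trdeg_kK_0\ge e$ by \eqref{eq:abh}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:connected}]
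Put $s=d-e$. Choose distinct odd primes $p_0,\dots,p_s$, and quadratic extensions $E_1,\dots,E_s$ of $k$ whose compositum has degree $2^s$. A number field has cyclic extensions and central division algebras of every prime degree.

First let $\Lambda_i/k$ be cyclic of degree $p_i$. For $i\ge1$, let $T_i$ be the torus attached to $\Lambda_i$ and $E_i$ in Lemma \ref{lem:torus}. Set
\[
G=(R^1_{\Lambda_0/k}\Gm)^e\times T_1\times\dots\times T_s.
\]
By Proposition \ref{prop:norm}, $\ed(G)=e+s=d$.

Let $p$ be a prime. Over any extension of $k$, the algebras $\Lambda_i$ with $p_i\ne p$ can all be split by a further extension of degree prime to $p$. This kills the corresponding factors of $H^1(-,G)$. Hence $\ed_p(G)\le1$ for $p\ne p_0$ by \eqref{eq:one}, and $\ed_{p_0}(G)=e$ by Lemma \ref{lem:local}. This proves the statement for tori.

Now let $e\ge2$, and let $\Lambda_i$ be a central division algebra of degree $p_i$. The group
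\[
G=\SL_1(\Lambda_0)^e\times\prod_{i=1}^sR_{E_i/k}\SL_1(\Lambda_i\otimes E_i)
\]
is simply connected and semisimple. By \eqref{eq:pm},
\[
H^1(-,G)=C_{\Lambda_0}^{\,e}\times\prod_{i=1}^sC^-_{\Lambda_i,E_i}\times\prod_{i=1}^sC^+_{\Lambda_i,E_i}.
\]
As before, $\ed_{p_0}(G)=e$ and $\ed_p(G)\le2$ for $p\ne p_0$. Proposition \ref{prop:norm} gives $\ed(G)\ge d$.

For the reverse inequality, take a class over $K$. Let $c_0\in K^\times$ represent its first component in $C_{\Lambda_0}(K)$, and let $c_i\in K^\times$ represent its component in $C^+_{\Lambda_i,E_i}(K)$. Choose integers $m_i$ with $m_i\equiv1\pmod{p_i}$ and $m_i\equiv0\pmod{p_j}$ for $j\ne i$. The single element $\prod_{i=0}^sc_i^{m_i}$ represents all these $s+1$ components. Each of the other $e-1+s$ components needs at most one parameter. Thus $\ed(G)\le d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nilpotent}]
For (a), start with the exceptional Sylow subgroup, if there is one. Multiply by the other Sylow subgroups one at a time, applying Corollary \ref{cor:product} at each step.

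For (b), let $s_p(m)$ be the sum of the digits of $m$ in base $p$. Legendre's formula reads $m-s_p(m)=(p-1)v_p(m!)$.

Let $G$ be nilpotent with $e_p:=\ed_p(G)\le n$ for all $p$. We have $e_p=\ed_p(G_p)$. By the theorem of Karpenko and Merkurjev \cite{KM}, this number equals both $\ed(G_p)$ and the least dimension of a faithful representation of $G_p$.

A representation of $G_p$ is faithful exactly when it is faithful on the $p$-torsion subgroup $C$ of $Z(G_p)$. In a faithful representation, choose irreducible summands whose characters on $C$ form a basis of the character group of $C$. Their sum is already faithful. Hence a faithful representation of least dimension has exactly $z(G_p)$ irreducible summands. So $e_p$ is a sum of $z(G_p)$ powers of $p$, and $s_p(e_p)\le z(G_p)\le e_p$. It follows that $z(G)\le n$ and
\[
\delta(G_p)\le e_p-s_p(e_p)=(p-1)v_p(e_p!)\le(p-1)v_p(n!).
\]
Corollary \ref{cor:product} now gives the required upper bound for $\ed(G)$.

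To attain it, let $Q_p$ be a Sylow $p$-subgroup of the symmetric group on $n$ letters, and put $P_p=\mu_p^n\rtimes Q_p$. Since $Q_p$ has $s_p(n)$ orbits, $Z(P_p)\simeq\mu_p^{s_p(n)}$. The group $P_p$ contains $\mu_p^n$ and has a faithful representation of dimension $n$, so $\ed_p(P_p)=\ed(P_p)=n$. Taking $A=\mu_p^n$ shows that $t(P_p)\ge n-s_p(n)$.

Choose a prime $\ell>n$ and set $G=\mu_\ell^n\times\prod_{p\le n}P_p$. All essential $p$-dimensions of $G$ are at most $n$, and $z(G)=n$. By Corollary \ref{cor:product},
\[
\ed(G)\ge n+\sum_{p\le n}\big(n-s_p(n)\big)=n+\sum_p(p-1)v_p(n!).
\]

Finally, Alladi and Erd\H os \cite{AE} proved that $\sum_{m\le n}\sum_pp\,v_p(m)\sim\pi^2n^2/(12\log n)$. The left-hand side is $\sum_pp\,v_p(n!)$, and $\sum_pv_p(n!)=O(n\log n)$. This gives the asymptotic formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:canonical}]
A $G$-torsor is a family containing $\lfloor n/(p-1)\rfloor$ algebras of degree $p$ for each prime $p$. Fix $p$. The algebras of the other degrees are split by algebraic extensions of the base field, and these can be adjoined to any splitting field of the family at the cost of a degree prime to $p$. The algebras of degree $p$ are split exactly when the product of their Severi--Brauer varieties has a point. This product has dimension at most $n$. Hence $\cd_p(G)\le n$.

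Starting from the empty family, apply Proposition \ref{prop:symbol} once for each simple factor of $G$. This gives the lower bound for $\cd(G)$. Its asymptotic value follows from Mertens' estimate $\sum_{p\le n}1/p=\log\log n+O(1)$.
\end{proof}

\end{document}
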